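\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tdlc}{t.d.l.c$.$}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{A short proof of the localisation theorem for local Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C. D. Reid showed that a totally disconnected, locally compact (\tdlc{}) group $G$ has a well-defined $p$-localisation $G_{(p)}$, that $G_{(p)}$ is dense in $G$, and that $\Out(G)$ embeds in $\Out(G_{(p)})$. We deduce this directly from one observation: any two local $p$-Sylow subgroups intersect some arbitrarily small open compact subgroup in Sylow subgroups of that subgroup. The same observation shortens the proofs of Reid's results on $p$-normality, the modular function and the scale. Along the way we remove a countability hypothesis.
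\end{abstract}

\section{Introduction}

Sylow's theorem holds in each open compact subgroup of a totally disconnected, locally compact (\tdlc{}) group, but there is in general no preferred open compact subgroup in which to apply it. Reid \cite{Reid} showed that the choice ceases to matter once one passes from a Sylow subgroup to its commensurator. The resulting groups have since been used in the study of simple \tdlc{} groups \cite{CRWe} and computed for groups acting on trees \cite{Tor}. Our purpose is to give a simpler proof of Reid's theorem.

We fix a prime $p$ throughout. Topological groups are Hausdorff, pro-$p$ subgroups are closed, and automorphisms are homeomorphisms. Numbered references to \cite{Reid} are to the arXiv version.

\begin{defn}
A \emph{Sylow subgroup} of a profinite group is a maximal pro-$p$ subgroup. A \emph{local Sylow subgroup} of a \tdlc{} group $G$ is a Sylow subgroup of some open compact subgroup of $G$.

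For a compact subgroup $K$ of $G$, the \emph{localisation} $G_{(K)}$ is the commensurator $\Comm_G(K)$, equipped with the group topology in which $K$ keeps its own topology and is open. When $S$ is a local Sylow subgroup, $G_{(S)}$ is called the \emph{$p$-localisation} of $G$ and is written $G_{(p)}$.
\end{defn}

Here is the main theorem.

\begin{thm}[{\cite[Theorem 1.2]{Reid}}]\label{main}
Let $S$ be a local Sylow subgroup of a \tdlc{} group $G$.
\begin{enumerate}[(i)]
\item If $T$ is any other local Sylow subgroup, then $\Comm_G(S)$ and $\Comm_G(T)$ are conjugate in $G$, and $G_{(S)} \cong G_{(T)}$ as topological groups.
\item $\Comm_G(S)$ is dense in $G$.
\item $\Out(G)$ is isomorphic to a subgroup of $\Out(G_{(p)})$.
\end{enumerate}
\end{thm}

The only earlier proof we know of is the one in \cite{Reid}; the papers \cite{CRWe} and \cite{Tor} refer back to it. That proof uses supernatural indices to compare the Sylow subgroups of a profinite group with those of an arbitrary open subgroup. It records the outcome in an axiomatic `locally conjugate structure' and extends the structure from profinite to \tdlc{} groups. For (iii), it then applies density inside the holomorph of $G$ and builds the embedding on coset representatives.

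We keep Reid's basic idea, which is to conjugate inside a small open subgroup and then use a Frattini argument. The difference is that we \emph{choose} the small subgroup $M$, and choose it to be subnormal in both of the open compact subgroups concerned. Then $S \cap M$ and $T \cap M$ are themselves Sylow subgroups of $M$, and no comparison is needed (Lemma \ref{key}). This removes the indices, the axioms and the extension step. Applying the lemma to $\alpha(S)$, for $\alpha \in \Aut(G)$, gives (ii) and (iii) together and removes the holomorph. The chain of subgroups that produces $M$ is a familiar device, which Reid himself uses for a different purpose in \cite[Proposition 3.5]{Reid}.

The proof of Theorem \ref{main} is complete by the end of \S\ref{sylsec}, and uses only the theorems of Sylow and van Dantzig. The last two sections treat the other general results on $G_{(p)}$ announced in the introduction of \cite{Reid}. The first of these concerns normality.

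\begin{defn}
A profinite group is \emph{$p$-normal} if it has a normal Sylow subgroup. A \tdlc{} group is \emph{locally virtually $p$-normal} if each of its open compact subgroups has a $p$-normal open subgroup.
\end{defn}

\begin{thm}[{cf.\ \cite[Theorem 1.4]{Reid}}]\label{pnorm}
Let $S$ be a local Sylow subgroup of a \tdlc{} group $G$, and put $C = \Comm_G(S)$.
\begin{enumerate}[(i)]
\item If some open compact subgroup of $G_{(p)}$ is normal in $G_{(p)}$, then $G$ is locally virtually $p$-normal.
\item We have $\phi(C) = \phi(G)$ for every continuous homomorphism $\phi$ from $G$ to a locally virtually $p$-normal \tdlc{} group.
\item Every normal pro-$p$ subgroup of an open compact subgroup of $G$ lies in $C$.
\item Consider the following conditions:
\begin{enumerate}[(a)]
\item $G$ is locally virtually $p$-normal;
\item $C = G$;
\item some dense normal subgroup of $G$ lies in $C$.
\end{enumerate}
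Then (a) and (b) are equivalent. All three are equivalent if some open compact subgroup of $G$ has only finitely many maximal open normal subgroups.
\end{enumerate}
\end{thm}

In \cite{Reid}, part (iv) assumes in addition that $G$ is first-countable, and its proof relies on a theorem of Caprace and Monod \cite[Corollary 4.1]{CM} (reproved by elementary means in \cite{CKRW}). We need neither.

Finally, let $\Delta$ and $s$ be the modular function and the scale of $G$, and let $\Delta_{(p)}$ and $s_{(p)}$ be those of $G_{(p)}$. The $p$-part of a positive rational number $r$ is written $r_p$, and the notation is applied elementwise to sets.

\begin{prop}[{\cite[Proposition 1.5]{Reid}}]\label{modular}
For all $x \in G_{(p)}$ we have $\Delta_{(p)}(x) = \Delta(x)_p$. Moreover $\Delta_{(p)}(G_{(p)}) = \Delta(G)_p$.
\end{prop}

\begin{thm}[{\cite[Theorem 1.6 and Corollary 1.7]{Reid}}]\label{scale}
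Let $G$ be a \tdlc{} group with $p$-localisation $G_{(p)} = G_{(S)}$.
\begin{enumerate}[(i)]
\item For all $x \in G_{(p)}$ we have $s(x)_p \le s_{(p)}(x)$.
\item If $x \in G$ and $U$ is tidy for $x$, then some $y \in xU \cap G_{(p)}$ satisfies $s(y) = s(x)$ and $s_{(p)}(y) = s(x)_p$. In particular $s(G)_p \subseteq s_{(p)}(G_{(p)})$.
\end{enumerate}
\end{thm}

The original proof of (i) runs Willis's tidying procedure in $G_{(p)}$, in order to find a tidy subgroup there inside a given tidy subgroup of $G$. We replace this step by an inequality between indices. We do not discuss the examples on trees or the Sylow bases of \cite[\S\S4--5]{Reid}.

\section{Localisation}

Let $G$ be a \tdlc{} group. By van Dantzig's theorem, its open compact subgroups form a base of identity neighbourhoods. We write $c_g$ for the automorphism $x \mapsto gxg^{-1}$. We write $A \sim B$ if the subgroups $A$ and $B$ are commensurate, that is, if $A \cap B$ has finite index in both.

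\begin{lem}\label{germ}
Let $A$ and $B$ be compact subgroups of $G$.
\begin{enumerate}[(i)]
\item $A \sim B$ if and only if $A \cap W = B \cap W$ for some identity neighbourhood $W$ in $G$.
\item If $\alpha \in \Aut(G)$ and $\alpha(A) \sim B$, then $\alpha$ restricts to an isomorphism of topological groups $G_{(A)} \to G_{(B)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A closed subgroup of a compact group has finite index exactly when it is open. So both conditions say that $A \cap B$ is open in $A$ and in $B$.

(ii) The map $\alpha$ takes $\Comm_G(A)$ onto $\Comm_G(\alpha(A)) = \Comm_G(B)$. By (i) we have $\alpha(A \cap W) = B \cap \alpha(W)$ for all sufficiently small identity neighbourhoods $W$ in $G$. Hence $\alpha$ takes a base of identity neighbourhoods of $G_{(A)}$ to one of $G_{(B)}$.
\end{proof}

\section{Local Sylow theory}\label{sylsec}

We use Sylow's theorem for a profinite group $U$ in the following standard form; see \cite[\S2.2]{Wilson}.
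\begin{enumerate}
\item[(S1)] Every pro-$p$ subgroup of $U$ lies in a Sylow subgroup, and any two Sylow subgroups of $U$ are conjugate in $U$.
\item[(S2)] If $S$ is a Sylow subgroup of $U$ and $N$ is a closed normal subgroup of $U$, then $S \cap N$ and $SN/N$ are Sylow subgroups of $N$ and $U/N$ respectively.
\end{enumerate}

\begin{lem}\label{key}
Let $S$ and $T$ be local Sylow subgroups of $G$, and let $W$ be an identity neighbourhood. There is an open compact subgroup $M \subseteq W$ of which $S \cap M$ and $T \cap M$ are both Sylow subgroups. Consequently $wSw^{-1} \sim T$ for some $w \in W$.
\end{lem}

\begin{proof}
Let $S$ and $T$ be Sylow in the open compact subgroups $U$ and $V$ respectively. Choose an open $N \unlhd U$ with $N \subseteq V \cap W$, and then an open $M \unlhd V$ with $M \le N$. We now have
\[ M \unlhd N \unlhd U \quad \text{and} \quad M \unlhd V, \]
so $S \cap M$ and $T \cap M$ are Sylow in $M$ by (S2). By (S1), some $w \in M$ conjugates the first to the second, that is, $wSw^{-1} \cap M = T \cap M$.
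\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{key} there is $w \in G$ with $c_w(S) \sim T$. By Lemma \ref{germ}, $c_w$ restricts to an isomorphism $G_{(S)} \to G_{(T)}$. This gives both assertions.

For (ii) and (iii), put $C = \Comm_G(S)$ and consider the group
\[ A = \{ \alpha \in \Aut(G) \mid \alpha(S) \sim S \}. \]
Note that $c_g \in A$ if and only if $g \in C$. For any $\alpha \in \Aut(G)$, the group $\alpha(S)$ is a local Sylow subgroup, so by Lemma \ref{key}:
\begin{equation}\label{star}
\text{every identity neighbourhood $W$ contains some $w$ with } c_w\alpha \in A.
\end{equation}

(ii) For $\alpha = c_g$, statement \eqref{star} says that every neighbourhood $Wg$ of $g$ meets $C$.

(iii) By \eqref{star} we have $\Aut(G) = \Inn(G)A$, so $\Out(G) \cong A/(A \cap \Inn(G))$. By Lemma \ref{germ}, restriction to $C$ defines a homomorphism $A \to \Out(G_{(p)})$. Its kernel consists of those $\alpha$ that agree on $C$ with $c_g$ for some $g \in C$. Since $C$ is dense, such an $\alpha$ equals $c_g$ on all of $G$. So the kernel is $\{c_g \mid g \in C\} = A \cap \Inn(G)$, as required.
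\end{proof}

We record one more consequence of Lemma \ref{key} for use in the remaining sections.

\begin{cor}\label{choose}
Let $S$ be a local Sylow subgroup of $G$. Every open compact subgroup $V$ of $G$ has a Sylow subgroup $T$ with $T \sim S$. For any such $T$ we have $G_{(T)} = G_{(S)}$, so $T$ is open and compact in $G_{(S)}$.
\end{cor}

\begin{proof}
Take a Sylow subgroup $T_0$ of $V$ and $w \in V$ with $wT_0w^{-1} \sim S$, and set $T = wT_0w^{-1}$. The last statement is Lemma \ref{germ} (ii) with $\alpha$ the identity.
\end{proof}

\section{Locally virtually $p$-normal groups}

A normal Sylow subgroup contains every pro-$p$ subgroup, so $p$-normality passes to closed subgroups. Thus $G$ is locally virtually $p$-normal as soon as it has one $p$-normal open compact subgroup.

The next lemma takes the place of both first-countability and the Caprace--Monod theorem. The use of Baire's theorem in this context is due to Reid. Choosing an intersection of extremal index is in the spirit of \cite{Sch} and \cite{BL}, and a similar choice of $N$ is made in the proof of the main theorem of \cite{CKRW}.

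\begin{lem}\label{baire}
Let $U$ be a profinite group with Sylow subgroup $S$, and let $X$ be a non-empty closed subset of $U$ contained in $\Comm_U(S)$. Then there are $x \in X$ and an open $N \unlhd U$ such that every element of $X \cap xN$ normalises $S \cap N$.
\end{lem}

\begin{proof}
For $x \in X$, put $S_x = S \cap xSx^{-1}$ and $f(x) = |S:S_x|$. The subgroup $S_x$ is open in $S$, and it is the intersection of the closed subgroups $S \cap xSx^{-1}N$ as $N$ runs over the open normal subgroups of $U$. By compactness, $S_x = S \cap xSx^{-1}N$ for all sufficiently small $N$. For such $N$ we have
\begin{equation}\label{semi}
S \cap N \le S_x, \qquad S_y \le S_x \ \text{ for all } y \in X \cap xN,
\end{equation}
the latter because $ySy^{-1} \le xSx^{-1}N$.

In particular $f \ge f(x)$ near $x$, so the sets $\{x \in X \mid f(x) \le n\}$ are closed. They cover the compact space $X$, so by Baire's theorem $f$ is bounded on a non-empty open subset $Y$ of $X$. Choose $x \in Y$ at which $f|_Y$ is largest, and choose $N$ satisfying \eqref{semi} with $X \cap xN \subseteq Y$.

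Let $y \in X \cap xN$. The choice of $x$ forces $S_y = S_x$, and hence
\[ S \cap N \le ySy^{-1} \cap N = y(S \cap N)y^{-1}. \]
Both sides are Sylow subgroups of $N$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pnorm}]
By Corollary \ref{choose}, we may take $S$ to be a Sylow subgroup of any prescribed open compact subgroup $U$ of $G$, without changing $C$ or $G_{(p)}$. We do so in each part.

(i) Let $T$ be open, compact and normal in $G_{(p)}$. Then $T$ is compact in $G$, so its normaliser in $G$ is closed. That normaliser contains the dense subgroup $C$, so $T \unlhd G$. Since $T \sim S$, there is an open $N \unlhd U$ with $S \cap N = T \cap N$. This subgroup is both Sylow and normal in $N$.

(ii) Choose $U$ so small that $\phi(U)$ lies in a $p$-normal open compact subgroup of the target, and put $K = U \cap \ker\phi$. Then $U/K \cong \phi(U)$ is $p$-normal, so $KS \unlhd U$ by (S2). For $u \in U$, both $S$ and $uSu^{-1}$ are Sylow in $KS$, so they are conjugate by an element of $K$. Hence $U = K\N_U(S) \subseteq KC$. By density $G = UC$, so $G = KC$.

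(iii) A normal pro-$p$ subgroup of $U$ lies in $S$ by (S1), and $S \le C$.

(iv) Part (ii), applied to the identity map, shows that (a) implies (b). Clearly (b) implies (c). If (b) holds, apply Lemma \ref{baire} with $X = U$. The whole coset $xN$ normalises $S \cap N$, and hence so does $N$. Thus $N$ is $p$-normal and (a) holds.

Now let $D \le C$ be dense and normal in $G$, and suppose that $K_1,\dots,K_r$ are all the maximal open normal subgroups of $U$. Following Reid, for open $N \unlhd U$ we let $R(N)$ be the set of elements of $U$ that normalise every Sylow subgroup of $N$. This is a closed normal subgroup of $U$. If $N' \le N$, then each Sylow subgroup of $N'$ is the intersection of $N'$ with a Sylow subgroup of $N$, so $R(N) \le R(N')$.

Let $d \in D \cap U$, and let $x$ and $N$ be given by Lemma \ref{baire} with $X$ the conjugacy class of $d$ in $U$. For every $n \in N$ we have $n^{-1}xn \in X \cap xN$, so $x$ normalises $n(S \cap N)n^{-1}$. Hence $x \in R(N)$, and therefore $d \in R(N)$.

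By density we can choose $d_i \in (D \cap U) \setminus K_i$ for each $i$. For small enough $N$, the group $R(N)$ contains all of $d_1,\dots,d_r$, so it lies in no $K_i$. Every proper closed normal subgroup of $U$ lies in some $K_i$, so $R(N) = U$. In particular $N$ is $p$-normal, which proves (a).
\end{proof}

\begin{rem}
The equivalence of (a) and (b) is closely related to known results on commensurated compact subgroups; see \cite{CRWi}. Some hypothesis is needed for (c) to imply (a). Indeed, let $p=2$ and let $G$ be a product of infinitely many copies of $\Sym(3)$. The direct sum of the factors is dense and normal and commensurates every Sylow subgroup, but no open subgroup of $G$ is $2$-normal.
\end{rem}

\section{The modular function and the scale}

The following is essentially the classical description of the shortest orbits of a Sylow subgroup in a transitive action \cite[Theorem 3.4]{Wie}.

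\begin{lem}\label{index}
Let $U$ be a profinite group with Sylow subgroup $T$, and let $D$ be an open subgroup of $U$. Then $|U:D|_p \le |T:T \cap D|$, with equality if $T \cap D$ is Sylow in $D$.
\end{lem}

\begin{proof}
Take an open $N \unlhd U$ inside $D$, and use bars for images in $U/N$. Then $|T:T \cap D| = |\overline{T}|/|\overline{T \cap D}|$. By (S2) we have $|\overline{T}| = |\overline{U}|_p$. Also $|\overline{T \cap D}| \le |\overline{D}|_p$, with equality if $T \cap D$ is Sylow in $D$.
\end{proof}

As in \cite{Reid}, we normalise the modular function so that $\Delta(x) = |xUx^{-1}:M|/|U:M|$, where $U$ is any open compact subgroup and $M$ is any open subgroup of $xUx^{-1} \cap U$.

\begin{proof}[Proof of Proposition \ref{modular}]
Let $S$ be Sylow in $U$, let $x \in G_{(S)}$ and put $S' = xSx^{-1}$. By Lemmas \ref{germ} (i) and \ref{key}, there is an open subgroup $M$ of $xUx^{-1} \cap U$ such that $S \cap M = S' \cap M$, and such that this intersection, say $R$, is Sylow in $M$. Lemma \ref{index} gives
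\[ \Delta(x)_p = \frac{|xUx^{-1}:M|_p}{|U:M|_p} = \frac{|S':R|}{|S:R|} = \Delta_{(p)}(x). \]
The second assertion follows, since $G = U\Comm_G(S)$ and the homomorphism $\Delta$ is trivial on $U$.
\end{proof}

\begin{defn}
Let $L$ be a \tdlc{} group and let $x \in L$. For an open compact subgroup $U$ of $L$, put $d_U(x) = |xUx^{-1}:xUx^{-1} \cap U|$. The \emph{scale} $s_L(x)$ is the least value of $d_U(x)$, and $U$ is \emph{tidy} for $x$ if it attains this value. (By \cite[Theorem 3.1]{Wil2}, this agrees with the original definition of tidiness.)
\end{defn}

We quote two standard facts, which will be applied only in $G$ and never in $G_{(p)}$. If $U$ is tidy for $x \in G$, then:
\begin{enumerate}
\item[(T1)] $d_U(x^n) = s(x)^n$ for all $n \ge 1$ \cite[Corollary 3.5]{Mol};
\item[(T2)] $s(xu) = s(x)$ for all $u \in U$ \cite[Theorem 3]{Wil1}.
\end{enumerate}
In $G_{(p)}$ we need only the following estimate, which is the elementary half of M\"oller's spectral radius formula \cite[Theorem 7.7]{Mol}.

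\begin{lem}\label{growth}
Let $T$ be an open compact subgroup of a \tdlc{} group $L$, and let $x \in L$. There is a constant $\kappa$ such that $d_T(x^n) \le \kappa\, s_L(x)^n$ for all $n \ge 1$.
\end{lem}

\begin{proof}
For open compact subgroups $A,B,E$ of $L$ we have
\[ |A:A \cap E| \le |A:A \cap B|\,|A \cap B:A \cap B \cap E| \le |A:A \cap B|\,|B:B \cap E|. \]
Choose $V$ with $d_V(x) = s_L(x)$, and apply this inequality along the sequence
\[ x^nTx^{-n},\ x^nVx^{-n},\ x^{n-1}Vx^{-(n-1)},\ \dots,\ V,\ T. \]
This gives the result with $\kappa = |T:T \cap V|\,|V:V \cap T|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
(i) Let $U$ be tidy for $x$ in $G$. By Corollary \ref{choose}, $U$ has a Sylow subgroup $T$ that is open and compact in $G_{(p)}$. Apply (T1), then Lemma \ref{index} in the group $x^nUx^{-n}$, and then Lemma \ref{growth} in $G_{(p)}$:
\[ (s(x)_p)^n = d_U(x^n)_p \le |x^nTx^{-n}:x^nTx^{-n} \cap U| \le d_T(x^n) \le \kappa\, s_{(p)}(x)^n. \]
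Now take $n$-th roots and let $n \to \infty$.

(ii) This is Reid's argument, except that Corollary \ref{choose} makes it unnecessary to move $x$ into $G_{(p)}$ first. Put $D = xUx^{-1} \cap U$ and choose a Sylow subgroup $R \sim S$ of $D$. Enlarge $R$ to Sylow subgroups $T$ of $U$ and $T'$ of $xUx^{-1}$. By maximality of $R$ we have $T \cap D = T' \cap D = R$. Hence $T \cap T' = R$, and since $D$ is open, $T \sim S \sim T'$.

By (S1) there is $u \in U$ with $x^{-1}T'x = uTu^{-1}$. Then $y = xu$ conjugates $T$ to $T'$, so $y \in G_{(p)}$, and $s(y) = s(x)$ by (T2). Using Lemma \ref{index} and part (i), we obtain
\[ s_{(p)}(y) \le d_T(y) = |T':R| = |xUx^{-1}:D|_p = s(x)_p = s(y)_p \le s_{(p)}(y). \]
So equality holds throughout.
\end{proof}

\end{document}
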